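\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\newcommand{\I}{\mathds 1}
\newcommand{\Z}{\mathds Z}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathscr H_{\widetilde\nabla}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp endpoint Littlewood--Paley--Stein estimates]{Sharp Endpoint Littlewood--Paley--Stein Estimates for Non-local Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behaviour near $L^1$ of the vertical Littlewood--Paley function of a non-local Dirichlet form. For every symmetric jumping kernel it satisfies a weak type estimate on $L\sqrt{\log\log L}$ with an absolute constant. On any larger Orlicz class it can be infinite almost everywhere; in particular, it is not of weak type $(1,1)$. We also show that the exact endpoint class in Stein's maximal theorem for symmetric sub-Markovian semigroups is $L\log\log L$. The upper bounds come from a space-time potential estimate and the time regularity of exit distributions, and the lower bounds from a hierarchical chain with delays.
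\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a locally compact separable metric space carrying a Radon measure $\mu$ of full support. We write $L^p$ for the real space $L^p(M,\mu)$, $\|\cdot\|_p$ for its norm, and $\langle f,g\rangle=\int fg\,d\mu$. A symmetric Dirichlet form $(D,\F)$ on $L^2$ has a non-negative generator $L$ and a semigroup $P_t=e^{-tL}$, which preserves positivity and contracts every $L^p$. Our main concern is with regular forms of pure jump type,
\begin{equation}\label{form}
D(f):=D(f,f)=\frac12\iint (f(x)-f(y))^2\,J(x,dy)\,\mu(dx),\qquad f\in\F,
\end{equation}
where $J(x,\{x\})=0$ and $J(x,dy)\mu(dx)$ is symmetric. By symmetry, this measure ignores $\mu$-null sets in either variable.

For $f\in L^1+L^2$, consider the vertical Littlewood--Paley function of \cite{BBL,LW},
$$
\HH f(x)=\Big(\int_0^\infty\!\!\int_{\{y:\,|P_tf(y)|\le |P_tf(x)|\}}\big(P_tf(x)-P_tf(y)\big)^2J(x,dy)\,dt\Big)^{1/2},
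$$
and the maximal function $f^*=\sup_{t}|P_tf|$, where $t$ runs over the positive rationals. Put
$$\Lambda(s)=\log\log(e^e+s),\qquad \Phi(s)=\min\{s,s^2\}\sqrt{\Lambda(s)},\qquad s\ge0.$$
Our main result, proved as Theorems \ref{thm:max} and \ref{thm:sq} below, is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every regular Dirichlet form \eqref{form}, every $f\in L^1+L^2$ and every $\lambda>0$,
\begin{align}
\mu(\HH f>\lambda)&\le C\int_M\Phi\Big(\frac{|f|}{\lambda}\Big)\,d\mu,\label{mainH}\\
\mu(f^*>2\lambda)&\le C\int_{\{|f|>\lambda\}}\frac{|f|}\lambda\,\Lambda\Big(\frac{|f|}{\lambda}\Big)\,d\mu.\label{mainM}
\end{align}
The estimate \eqref{mainM} holds for every symmetric Dirichlet form on $L^2$. In both estimates the growth of the integrand at infinity is optimal, in the sense of Example $\ref{ex:sharp}$.
\end{theorem}

Since $\int_0^\infty\Phi(s)s^{-p-1}ds<\infty$ for $1<p<2$, integrating \eqref{mainH} in $\lambda$ recovers the $L^p$ boundedness of $\HH$ in this range. We also obtain the exact order of the weak type constants.

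\begin{corollary}\label{cor:p}
Let $1<p\le2$ and $p'=p/(p-1)$. Up to absolute factors, the supremum over all forms \eqref{form} of the $L^p\to L^{p,\infty}$ norm is $\sqrt{\log p'}$ for $\HH$, and $\log p'$ for $f\mapsto f^*$.
\end{corollary}

We now describe what was known. On complete Riemannian manifolds, Coulhon, Duong and Li \cite{CDL} proved that the vertical square functions of the heat and Poisson semigroups are bounded on $L^p$ for $1<p\le2$, and of weak type $(1,1)$ under volume doubling and a heat kernel bound. For the Poisson semigroup, B.~Li, Ji Li and Jinxia Li \cite{LLL} recently removed these hypotheses. Their proof uses the weak type $(1,1)$ of the Poisson maximal function, which has no analogue for general heat semigroups. The Riesz transform is also of weak type $(1,1)$ on every complete non-compact manifold, by work of Chen, Jiang, Li and Li \cite{CJLL} that follows Ouyang, Spector and Stockdale \cite{OSS}.

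In the non-local setting, the $L^p$ estimate for $1<p\le2$ is due to Dungey \cite{Du} on graphs and to Ba\~nuelos, Bogdan and Luks \cite{BBL} for symmetric L\'evy processes. The latter paper also shows that the restriction on $y$ in the definition of $\HH$ cannot be dropped. Li and Wang \cite{LW} treated the forms \eqref{form} under finiteness or absolute continuity conditions on $J$, and Gutowski \cite{Gu} treated general pure jump forms through a Hardy--Stein identity. An estimate for $p>2$ is also stated in \cite{LW}, but Gutowski found an error in its proof and gave a counterexample. Thus the general theory can only be extended towards $p=1$. Theorem \ref{main} shows exactly how far it extends.

For the maximal function, Stein \cite{St} proved $L^p$ boundedness for $p>1$, and Rota's dilation \cite{Ro} reaches $L\log L$. Ornstein \cite{Or} gave a counterexample in $L^1$ for powers of a self-adjoint Markov operator. We know of no earlier general result between $L^1$ and $L\log L$. The closest work is that of Spector and Stockdale \cite{SS}, who used Euclidean partial balayage to bound the weak $(1,1)$ norm of the heat maximal operator on $\mathds R^n$ by $O(\log n)$. In their argument, as in ours, the logarithm counts dyadic scales in time.

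The usual way to estimate a square function is to discard the set $\{f^*>\lambda\}$. Here that would cost $\Lambda$ instead of $\sqrt\Lambda$. We discard a smaller set $\Omega$, outside which $P_tf$ may be large, but only during a very small fraction of the time. The flux of mass leaving $\Omega$ is too regular to concentrate at such times. This splits $P_tf$ into a part of controlled energy and a part supported in $\Omega$, and the splitting plays the role of the obstacle decomposition in \cite{OSS,CJLL}.

Two examples complete the picture. The first gives the optimality. Its delayed release of mass is an idea from Ornstein's example \cite{Or} and Tao's adaptation of it \cite{Tao}.

\begin{example}\label{ex:sharp}
There are a compact metric space $M$, a probability measure $\mu$ and a regular form \eqref{form} with $J(x,M)\le1$ such that the following holds. Let $\Psi:[0,\infty)\to[0,\infty)$ be convex with $\Psi(0)=0$.
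\begin{itemize}
\item[(i)] If $\liminf_{s\to\infty}\Psi(s)/(s\sqrt{\Lambda(s)})=0$, then $\HH f=\infty$ a.e.\ for some $0\le f\in L^1$ with $\int\Psi(f)\,d\mu\le1$.
\item[(ii)] If $\liminf_{s\to\infty}\Psi(s)/(s\Lambda(s))=0$, then $f^*=\infty$ a.e.\ for some $0\le f\in L^1$ with $\int\Psi(f)\,d\mu\le1$.
\end{itemize}
\end{example}

The second shows that the method also applies to diffusions. We make no claim of optimality in this case.

\begin{example}\label{ex:man}
On every complete Riemannian manifold, \eqref{mainH} holds for the function $(\int_0^\infty|\nabla P_tf|^2dt)^{1/2}$, where $P_t$ is the heat semigroup.
\end{example}

Section \ref{s2} proves \eqref{mainM}, Section \ref{s3} proves \eqref{mainH}, and Section \ref{s4} contains the lower bounds. The letters $C,c$ denote positive absolute constants.

\section{Maximal estimates near $p=1$}\label{s2}

In this section $(D,\F)$ is any symmetric Dirichlet form on $L^2$. We use two theorems of Stein \cite[Chapter III]{St}; for the first, see also \cite[Theorem 1.4.2]{Da}.
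\begin{itemize}
\item[(S1)] For $1<p\le2$ and $|\arg z|<\pi/p'$, the operator $P_z=e^{-zL}$ is a contraction on complex $L^p$.
\item[(S2)] $\|f^*\|_2\le C\|f\|_2$.
\end{itemize}
For $f\in L^2$ we use the version of $P_zf(x)$, given by its Taylor series, that is holomorphic in $\{\operatorname{Re}z>0\}$ for a.e.\ $x$. Then $f^*$ is the supremum over all $t>0$. We put $I_l=[2^l,2^{l+1})$ for $l\in\Z$.

\subsection{A space-time potential estimate}
We first show that $P_z$ is nearly an $L^1$ contraction, even for complex $z$, on functions with an almost invariant majorant.

\begin{lemma}\label{lem:complex}
Let $0\le\alpha\le\beta\le1$ be functions with $B=\|\beta\|_1\in(0,\infty)$. Let $\tau>0$ and $\varepsilon=\tau D(P_{\tau/8}\alpha)/B$. If $|g|\le\alpha$, $|h|\le\beta$, $|\arg z|\le\pi/4$ and $0<|z|\le4$, then
$$|\langle P_{\tau(z+1/8)}g,h\rangle|\le\|\alpha\|_1+CB\varepsilon^{1/8}.$$
\end{lemma}

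\begin{proof}
Replacing $D$ by $\tau D$, we may take $\tau=1$. Let $\rho=P_{1/8}\alpha$ and $a=\sqrt\rho\le1$. Then $P_{1/8}g=ak$ with $|k|\le a$, and $\|a\|_2^2\le\|\alpha\|_1$. For $\operatorname{Re}z>0$ we have $|\langle P_zk,ah\rangle|\le\|\alpha\|_1$. It remains to estimate the holomorphic function
$$\psi(z)=\langle P_z(ak),h\rangle-\langle P_zk,ah\rangle,$$
which satisfies $|\psi|\le2B$.

For $t>0$ let $\pi_t$ be the symmetric measure on $M\times M$ with $\iint\phi(x)\chi(y)\,d\pi_t=\langle\phi,P_t\chi\rangle$; see \cite[Lemma 1.4.1]{FOT}. Its marginals are at most $\mu$, so
$$\iint(\rho(x)-\rho(y))^2d\pi_t\le2\langle\rho-P_t\rho,\rho\rangle\le2tD(\rho).$$
Since $|a(x)-a(y)|\le|\rho(x)-\rho(y)|^{1/2}$, H\"older's inequality gives
$$|\psi(t)|\le\iint|h(x)|\,|\rho(x)-\rho(y)|^{1/2}d\pi_t\le B^{3/4}(2tD(\rho))^{1/4}=B(2t\varepsilon)^{1/4}.$$
Hence $\psi(z)/(2B(1+z)^{1/4})$ is bounded by $1$ in the half-plane and by $\min\{1,\varepsilon\}^{1/4}$ on the positive axis. The three lines theorem in the variable $\log z$ bounds it by $\varepsilon^{1/8}$ for $|\arg z|\le\pi/4$.
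\end{proof}

For a measurable function $\nu\ge0$ on $(0,\infty)\times M$, write $\bar\nu=\int_0^\infty\nu(t)\,dt$. Given an integer $n\ge2$, call $\nu$ \emph{$n$-admissible} if
$$\bar\nu\le1,\qquad\bar\nu\in L^1,\qquad\nu(t,x)\le2^n/t.$$

\begin{lemma}\label{lem:energy}
If $\nu$ is $n$-admissible and $0\le\sigma\le\nu$, then
$$\iint_{0<s<t}\langle P_{t-s}\sigma(s),\nu(t)\rangle\,ds\,dt\le C_0n\|\bar\sigma\|_1+C_0n^{7/8}\|\bar\nu\|_1,$$
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The rectangles
$$Q_{\tau,i}=[i\tau,(i+1)\tau)\times[(i+2)\tau,(i+4)\tau),\qquad\tau\in2^{\Z},\quad i=0,1,2,\dots,$$
cover $\{0<s<t\}$. Indeed, for the largest $\tau\in 2^\Z$ with $\lfloor t/\tau\rfloor-\lfloor s/\tau\rfloor\ge2$, this difference is $2$ or $3$. The integrand is non-negative, so we may treat three ranges of $i$ separately.

(1) \emph{The range $i\ge2^n$.} On the union of these rectangles, $t-s\le2^{2-n}s$ and $P_{t-s}\nu(t)\le2^n/s$. The union therefore contributes at most $4\|\bar\sigma\|_1$.

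(2) \emph{The range $1\le i<2^n$.} Fix $b\in\Z$ and let $\tau=2^k$ with $bn\le k<(b+1)n$. The rectangles then lie in $W_b\times W_b$, where $W_b=[2^{bn},2^{(b+2)n})$. Put
$$\alpha=\int_{W_b}\sigma(t)\,dt,\qquad\beta=\int_{W_b}\nu(t)\,dt,\qquad B=\|\beta\|_1.$$
We may assume $B>0$, and we set $\varepsilon_k=\tau D(P_{\tau/8}\alpha)/B$. On $Q_{\tau,i}$ write $s=(i+\frac12+s')\tau$ and $t=(i+3+t')\tau$, with $|s'|\le\frac12$ and $|t'|\le1$. In operator norm,
$$P_{t-s}=\sum_{q\ge0}(t'-s')^qA_q,\qquad A_q=\frac1{2\pi\mathrm i}\oint_{|\zeta|=8/5}P_{\tau(5/2+\zeta)}\frac{d\zeta}{\zeta^{q+1}}.$$
Let $g_{i,j}=\int(-s')^j\sigma(s)\,ds$ and $h_{i,j}=\int(t')^j\nu(t)\,dt$, the integrals being over the two sides of $Q_{\tau,i}$. Then $\sum_i|g_{i,j}|\le2^{-j}\alpha$ and $\sum_i|h_{i,j}|\le2\beta$. With independent random signs $\xi_i$, the sum over $i$ of the integrals over $Q_{\tau,i}$ equals
$$\sum_{q\ge0}\sum_{j=0}^q\binom qj\,\mathds E\Big\langle A_q\sum_i\xi_ig_{i,j},\sum_i\xi_ih_{i,q-j}\Big\rangle.$$
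On the contour, $z=\frac{19}8+\zeta$ satisfies $|\arg z|\le\pi/4$ and $|z|\le4$. By Lemma \ref{lem:complex}, the last sum is at most
$$2\sum_{q\ge0}\Big(\frac58\cdot\frac32\Big)^q\big(\|\alpha\|_1+CB\varepsilon_k^{1/8}\big)=32\big(\|\alpha\|_1+CB\varepsilon_k^{1/8}\big).$$
Since $\sum_{k\in\Z}2^kr e^{-2^kr/4}\le C$ for all $r\ge0$, the spectral theorem gives $\sum_k\varepsilon_k\le C\|\alpha\|_2^2/B\le C$. By H\"older's inequality, the $n$ values of $k$ together contribute at most $Cn\|\alpha\|_1+Cn^{7/8}B$. Each time belongs to two of the intervals $W_b$, so summing over $b$ gives a bound of the required form.

(3) \emph{The case $i=0$.} For $2\tau\le t\le4\tau$ put
$$Y_\tau(t)=\int_0^\tau(P_{t-s}-P_t)\sigma(s)\,ds=\sum_{j\ge1}\frac{(\tau L)^j}{j!}P_t\int_0^\tau\Big(\frac s\tau\Big)^j\sigma(s)\,ds.$$
Let $\gamma_\tau=\int_0^\tau(s/\tau)\sigma(s)\,ds$. From $\|(tL)^jP_t\|_{2\to2}\le j!$ we get $\|Y_\tau(t)\|_2+\tau\|Y_\tau'(t)\|_2\le C\|\gamma_\tau\|_2$. Hence $y_\tau=\sup_{2\tau\le t\le4\tau}|Y_\tau(t)|$ satisfies $\|y_\tau\|_2\le C\|\gamma_\tau\|_2$. Since $\sum_\tau\gamma_\tau\le2\bar\sigma$,
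$$\|\sup_\tau y_\tau\|_2^2\le C\sum_\tau\|\gamma_\tau\|_2^2\le C\|\bar\sigma\|_2^2.$$
The intervals $[2\tau,4\tau)$ are disjoint. By (S2), these rectangles contribute at most
$$\big\langle(\bar\sigma)^*+\sup_\tau y_\tau,\bar\nu\big\rangle\le C\|\bar\sigma\|_2\|\bar\nu\|_2\le C\|\bar\nu\|_1.$$
Adding the three bounds proves the lemma.
\end{proof}

We turn this energy bound into a bound on a potential by a maximum principle, as in classical capacity theory.

\begin{proposition}\label{prop:test}
If $\nu$ is $n$-admissible and $0\le f\in L^1\cap L^\infty$, then
$$\int_0^\infty\langle P_tf\wedge1,\nu(t)\rangle\,dt\le Cn\|f\|_1+n^{-1/8}\|\bar\nu\|_1.$$
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\nu(t)=0$ for $t\notin[1/T,T]$. Then $\nu\in L^2((0,T)\times M)$. Put
$$F(s)=\int_s^TP_{t-s}\nu(t)\,dt,\qquad K=2C_0n,\qquad\sigma=\nu\I_{\{F>K\}}.$$
The left side in Lemma \ref{lem:energy} is at least $K\|\bar\sigma\|_1$. Therefore $\|\bar\sigma\|_1\le n^{-1/8}\|\bar\nu\|_1$.

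Define $F_1$ like $F$, with $\nu_1=\nu-\sigma$ in place of $\nu$. By the spectral theorem, $F_1\in H^1(0,T;L^2)$ and $-F_1'+LF_1=\nu_1$. Since $F_1\le F$, we have $\nu_1(F_1-K)^+=0$. The Markov property now gives
$$\frac d{ds}\|(F_1-K)^+\|_2^2=2D\big(F_1,(F_1-K)^+\big)\ge0.$$
As $F_1(T)=0$, it follows that $F_1(0)\le K$. The integral to be estimated is at most $\langle f,F_1(0)\rangle+\|\bar\sigma\|_1$, which completes the proof.
\end{proof}

The largest fraction of a dyadic time interval during which $P_tf(x)$ exceeds $\lambda$ is
$$\theta_\lambda f(x)=\sup_{l\in\Z}2^{-l}\big|\{t\in I_l:P_tf(x)>\lambda\}\big|.$$

\begin{corollary}\label{cor:theta}
For $0\le f\in L^1\cap L^\infty$, $\lambda>0$ and $0<\delta<1$,
$$\mu(\theta_\lambda f>\delta)\le C\lambda^{-1}\log(2/\delta)\,\|f\|_1.$$
\end{corollary}

\begin{proof}
Take $\lambda=1$, and let $E\subset\{\theta_1f>\delta\}$ have finite measure. For $x\in E$, choose measurably an $l$ for which the fraction exceeds $\delta$, and let $\nu(\cdot,x)$ be the uniform probability density on $\{t\in I_l:P_tf(x)>1\}$. Set $\nu=0$ off $E$. Then $\nu$ is $n$-admissible for $n=\lceil\log_2(2/\delta)\rceil\ge2$. Proposition \ref{prop:test} gives $\mu(E)\le Cn\|f\|_1+2^{-1/8}\mu(E)$.
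\end{proof}

\subsection{Regularity in time and the maximal function}
The next lemma says that data of size $e^N$ produce little oscillation on relative time scales shorter than a fixed power of $1/N$.

\begin{lemma}\label{lem:reg}
Let $N\ge2$, let $f\in L^1$ satisfy $0\le f\le e^N$, and put $u(t)=P_tf$. There are functions $r_l\ge0$ with $\sum_{l\in\Z}\|r_l\|_1\le CN^3\|f\|_1$ such that, a.e.\ on $M$,
$$t|u'(t)|\le CN(1+u(t))+r_l\qquad\text{for all }l\in\Z\text{ and }t\in I_l.$$
\end{lemma}

\begin{proof}
Let $p=N/(N-1)$, so that $\|f\|_p^p\le e^2\|f\|_1$. The Hessian of $|\zeta|^p$ on $\mathds C\setminus\{0\}$ is at least $p(p-1)|\zeta|^{p-2}$. Thus, for $a\ge0$ and complex $b\ne0$,
$$R(a,b):=|a+b|^p-a^p-pa^{p-1}\operatorname{Re}b\ge\frac{1}{2N}|b|^2(a+|b|)^{p-2}.$$
If $|b|\ge1+a$, the right side is at least $|b|/(4N)$. So $|b|\le1+a+4NR(a,b)$ in all cases.

Fix $s>0$, and let $\operatorname{Av}$ denote the average over the circle $|z-s|=s/(2N)$. Take $a=u(s)$ and $b=u(z)-u(s)$. The mean value property gives
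$$\operatorname{Av}|u(z)-u(s)|\le1+u(s)+\rho_s,\qquad\rho_s:=4N\big(\operatorname{Av}|u(z)|^p-u(s)^p\big)\ge0.$$
On the circle, $|\arg(z-s/2)|\le\arcsin(1/N)<\pi/N$. Hence (S1) yields
$$\|\rho_s\|_1\le4N\big(\|u(s/2)\|_p^p-\|u(s)\|_p^p\big).$$

By Cauchy's formula, $s|u'(t)|\le8N(1+u(s)+\rho_s)$ for $|t-s|\le s/(4N)$. If $|t-s|\le s/(16N)$, integrating this bound shows that $1+u(s)+\rho_s\le2(1+u(t)+\rho_s)$. Consequently
$$t|u'(t)|\le CN(1+u(t)+\rho_s),\qquad|t-s|\le s/(16N).$$
Cover $I_l$ by at most $CN$ such intervals with centres $s\in I_l$, and put $r_l=CN\sum_s\rho_s$. Then $\|r_l\|_1\le CN^3(\|u(2^{l-1})\|_p^p-\|u(2^{l+1})\|_p^p)$, and the sum over $l$ telescopes.
\end{proof}

From now on $N_k=\exp(4^k)$ for $k\ge0$.

\begin{theorem}\label{thm:max}
The estimate \eqref{mainM} holds for every symmetric Dirichlet form.
\end{theorem}

\begin{proof}
We claim that, for $N\ge2$, integrable $g$ with $0\le g\le e^N$, and $\mu(E)<\infty$,
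\begin{equation}\label{local}
\int_E(g^*\wedge1)\,d\mu\le C_1(\log N)\|g\|_1+C_1(\log N)^{-1/8}\mu(E).
\end{equation}
Apply Lemma \ref{lem:reg} to $g$. The set $Z=\{\sum_lr_l>N^3\}$ has measure at most $C\|g\|_1$. For $x\notin Z$, the function $P_tg(x)\wedge1$ is $CN^3$-Lipschitz in $\log t$. For $x\in E\setminus Z$, choose measurably a rational time $t(x)$ at which this function is within $1/N$ of its supremum. Let $\nu(\cdot,x)$ be the uniform probability density on $[t(x),(1+N^{-4})t(x)]$, and let $\nu=0$ for other $x$. Then $\nu\le2N^4/t$ and
$$g^*\wedge1\le\int_0^\infty(P_tg\wedge1)\,\nu(t)\,dt+\frac CN\qquad\text{on }E\setminus Z.$$
Proposition \ref{prop:test} now gives \eqref{local}.

By positivity, scaling and monotone convergence, it suffices to prove \eqref{mainM} for $\lambda=1$ and $0\le f\in L^1\cap L^\infty$. The set $E=\{f^*>2\}$ has finite measure by (S2). Fix $k_0$ with $C_1\sum_{k\ge k_0}4^{-k/8}\le\frac12$, and put
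$$f_{k_0}=f\I_{\{1<f\le e^{N_{k_0}}\}},\qquad f_k=f\I_{\{e^{N_{k-1}}<f\le e^{N_k}\}}\quad(k>k_0).$$
On $E$ we have $\sum_kf_k^*>1$, and hence $\sum_k(f_k^*\wedge1)\ge1$. By \eqref{local},
$$\mu(E)\le C_1\sum_{k\ge k_0}4^k\|f_k\|_1+\tfrac12\mu(E).$$
Since $4^k\le C\Lambda(f)$ wherever $f_k\ne0$, the theorem follows.
\end{proof}

\section{Littlewood--Paley--Stein estimates near $p=1$}\label{s3}

\subsection{The exceptional set}
Let $(D,\F)$ be a regular Dirichlet form, not yet assumed to be of jump type. For a Borel set $\Omega$ and $\kappa>0$, put
$$V=\kappa\I_{\Omega^c},\qquad P^V_t=e^{-t(L+V)}.$$
This is again the semigroup of a Dirichlet form. By the Feynman--Kac formula, $0\le P^V_th\le P_th$ for $h\ge0$, the function $P^V_th$ decreases as $\kappa$ increases, and
\begin{equation}\label{mass}
\int_0^\infty P_t^VV\,dt\le1,\qquad\text{hence}\qquad\int_0^\infty\|VP^V_th\|_1\,dt\le\|h\|_1.
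\end{equation}
The function $VP^V_th$ is the space-time density of the mass killed outside $\Omega$. It is regular in time, uniformly in $\kappa$, in the following sense.

\begin{lemma}\label{lem:exit}
Let $N\ge2$, let $g\in L^1$ satisfy $0\le g\le e^N$, and put $m(t)=VP^V_tg$. For every measurable $\omega$ with $0\le\omega\le1$,
$$\sum_{l\in\Z}2^l\int_M\omega\,\sup_{t\in I_l}m(t)\,d\mu\le CN^3\big(\|g\|_1+\mu(\Omega)+\|\omega\|_1\big).$$
\end{lemma}

\begin{proof}
We start from $2^l\sup_{I_l}m\le\int_{I_l}(m+2^l|m'|)\,dt$. Apply Lemma \ref{lem:reg} to the semigroup $P^V$ and the function $u(t)=P_t^Vg$ at the time $T=2^{l-1}$. For $t\in I_l$ we have $m'(t)=VP^V_{t-T}u'(T)$, so
$$2^l|m'(t)|\le CN\,m(t)+CN\,VP^V_{t-T}1+2VP^V_{t-T}r_{l-1}.$$
Here $t-T\in I_{l-1}\cup I_l$. By \eqref{mass}, the sum in the lemma is therefore at most
$$CN^3\|g\|_1+CN\int_0^\infty\langle\omega V,P^V_t1\rangle\,dt.$$
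Write $1=\I_\Omega+V/\kappa$ and note that $\omega V/\kappa\le\omega$. The two inequalities in \eqref{mass} then bound the last integral by $\mu(\Omega)+\|\omega\|_1$.
\end{proof}

\begin{proposition}\label{prop:set}
Let $0\le f\in L^1\cap L^\infty$ and $A=\int f\sqrt{\Lambda(f)}\,d\mu$. There is a Borel set $\Omega$ with $\mu(\Omega)\le CA$ such that, for every $\kappa>0$,
$$\int_0^\infty\langle VP^V_tf,\,1+P_tf\rangle\,dt\le CA.$$
\end{proposition}

\begin{proof}
For $k\ge0$ let $\delta_k=N_k^{-4}$, $g_k=f\I_{\{f\le e^{N_k}\}}$ and $h_k=f-g_k$. We have $\Lambda(f)\le C4^k$ where $g_k\ne0$, and $\Lambda(f)>4^k$ where $h_k\ne0$. Summing two geometric series gives
\begin{equation}\label{geom}
\sum_{k\ge0}\big(2^{-k}g_k\Lambda(f)+2^kh_k\big)\le Cf\sqrt{\Lambda(f)}.
\end{equation}
Define
$$\Omega=\bigcup_{k\ge0}\Big(\{g_k^*>2^{k+1}\}\cup\{\theta_{2^{k+1}}h_k>\delta_k\}\Big).$$
By Theorem \ref{thm:max}, Corollary \ref{cor:theta} and \eqref{geom},
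$$\mu(\Omega)\le C\sum_{k\ge0}\Big(2^{-k}\int g_k\Lambda(f)\,d\mu+2^k\|h_k\|_1\Big)\le CA.$$

If $x\notin\Omega$ and $P_tf(x)>2^{k+2}$, then $P_th_k(x)>2^{k+1}$. Hence
$$\omega_k:=\delta_k^{-1}\I_{\Omega^c}\,\theta_{2^{k+2}}f\le1.$$
By Corollary \ref{cor:theta} again,
$$\|\omega_k\|_1\le\delta_k^{-1}\int_0^{\delta_k}\mu(\theta_{2^{k+2}}f>\delta)\,d\delta\le C2^kA.$$
Let $S_k=\{(t,x):x\notin\Omega,\ P_tf(x)>2^{k+2}\}$. Use \eqref{mass} for $h_k$ and Lemma \ref{lem:exit} for $g_k$ to obtain
\begin{align*}
\iint_{S_k}VP^V_tf\,d\mu\,dt&\le\|h_k\|_1+\delta_k\sum_l2^l\int_M\omega_k\sup_{t\in I_l}VP^V_tg_k\,d\mu\\
&\le\|h_k\|_1+C2^kN_k^{-1}A.
\end{align*}
Finally, $V=0$ on $\Omega$, while $1+P_tf\le5+\sum_k2^{k+3}\I_{S_k}$ off $\Omega$. The integral in the proposition is thus at most
$$5\|f\|_1+C\sum_k2^k\|h_k\|_1+CA\sum_k4^kN_k^{-1},$$
and this is at most $CA$ by \eqref{geom}.
\end{proof}

\subsection{Boundedness of Littlewood--Paley functions at the endpoint}
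Letting $\kappa\to\infty$ gives the splitting described in the introduction.

\begin{proposition}\label{prop:dec}
Let $f\in L^1\cap L^\infty$, $A=\int|f|\sqrt{\Lambda(|f|)}\,d\mu$ and $U(t)=P_t|f|$. There are a set $\Omega$ with $\mu(\Omega)\le CA$ and functions $v,w$ on $(0,\infty)\times M$ such that:
\begin{itemize}
\item[(a)] $|P_tf-v(t)|\le w(t)$, and $w=0$ a.e.\ on $(0,\infty)\times\Omega^c$;
\item[(b)] $v(t)\in\F$ for a.e.\ $t$, and $\int_0^\infty D(v(t))\,dt\le CA$;
\item[(c)] if $D$ has the form \eqref{form}, then
$$\int_0^\infty\!\!\int_{\Omega^c}\int_M(1+U(t,x))\,w(t,y)\,J(x,dy)\,\mu(dx)\,dt\le CA.$$
\end{itemize}
\end{proposition}

\begin{proof}
Take $\Omega$ from Proposition \ref{prop:set}, applied to $|f|$. Put $w_\kappa(t)=P^V_t|f|$ and $v_\kappa(t)=P_tf-P^V_tf$. Since $P_t^Vf^+$ and $P_t^Vf^-$ decrease in $\kappa$, these functions converge in $L^2$ as $\kappa\to\infty$. Call the limits $w(t)$ and $v(t)$.

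(a) The inequality follows from $|P^V_tf|\le w_\kappa(t)$. By \eqref{mass}, the integral of $w$ over $(0,\infty)\times\Omega^c$ is at most $\|f\|_1/\kappa$ for every $\kappa$.

(b) We have $v_\kappa'+Lv_\kappa=VP^V_tf$, $v_\kappa(0)=0$ and $|v_\kappa|\le U$. Pairing the equation with $v_\kappa$ gives
$$\int_0^\infty D(v_\kappa(t))\,dt\le\int_0^\infty\langle Vw_\kappa(t),U(t)\rangle\,dt\le CA.$$
Now use Fatou's lemma and the lower semicontinuity on $L^2$ of the closed form $D$, extended by $+\infty$ outside $\F$.

(c) Let $G\subset M\times M$ be a symmetric Borel set such that $J_0(x,dy)=\I_G(x,y)J(x,dy)$ has bounded total mass $J_0(x,M)$. The operator $Kh(x)=\int h(y)J_0(x,dy)$ is bounded and self-adjoint on $L^2$. For $h\in\F$,
$$D(h)+\langle Kh,h\rangle=\frac12\iint_{G^c}(h(x)-h(y))^2J(x,dy)\,\mu(dx)+\int h(x)^2J_0(x,M)\,\mu(dx).$$
This is a Dirichlet form, so $e^{-s(L+K)}$ preserves positivity. Moreover,
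$$w_\kappa'+(L+K+\kappa)w_\kappa=Kw_\kappa+\kappa\I_\Omega w_\kappa\ge Kw.$$
Duhamel's formula therefore yields
$$\kappa w_\kappa(t)\ge\int_0^t\kappa e^{-\kappa s}e^{-s(L+K)}Kw(t-s)\,ds.$$
The right side is non-negative. It tends to $Kw$ in $L^2((0,T)\times M)$ for each $T$, and hence a.e.\ along a sequence $\kappa\to\infty$. Since $\kappa w_\kappa=Vw_\kappa$ on $\Omega^c$, Fatou's lemma and Proposition \ref{prop:set} give (c) with $J_0$ in place of $J$.

To pass to $J$, let $G'$ be a symmetric compact set disjoint from the diagonal. By regularity, $j(x)=\int\I_{G'}(x,y)J(x,dy)$ is integrable. Take $G=\{(x,y)\in G':j(x)\vee j(y)\le R\}$, let $R\to\infty$, and then let $G'$ exhaust the complement of the diagonal. Monotone convergence proves (c).
\end{proof}

\begin{theorem}\label{thm:sq}
The estimate \eqref{mainH} holds for every regular Dirichlet form \eqref{form}. It remains true with $\HH f$ replaced by the larger function
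$$\mathscr Sf(x)=\Big(\int_0^\infty\!\!\int_M\min\big\{|P_tf(x)-P_tf(y)|,\,2|P_tf(x)|\big\}^2J(x,dy)\,dt\Big)^{1/2}.$$
\end{theorem}

\begin{proof}
Take $\lambda=1$, and suppose first that $f\in L^1\cap L^\infty$. Write $f=f_0+f_1$ with $f_1=f\I_{\{|f|>1\}}$. Let $A,U,\Omega,v,w$ be given by Proposition \ref{prop:dec} for $f_1$. Put $u(t)=P_tf$ and $\tilde v(t)=v(t)+P_tf_0$. Then $|u|\le1+U$ and $|u-\tilde v|\le w$. By (b) and the spectral theorem,
$$\int_0^\infty D(\tilde v(t))\,dt\le C(A+\|f_0\|_2^2)\le C\int\Phi(|f|)\,d\mu.$$
For $x\notin\Omega$ we have $u(t,x)=\tilde v(t,x)$. Omitting $t$, we get
\begin{align*}
\min\{|u(x)-u(y)|,2|u(x)|\}^2&\le2(\tilde v(x)-\tilde v(y))^2+2\min\{w(y),2|u(x)|\}^2\\
&\le2(\tilde v(x)-\tilde v(y))^2+4(1+U(x))\,w(y).
\end{align*}
Integrating and using (c), we conclude that
$$\mu(\mathscr Sf>1)\le\mu(\Omega)+\int_{\Omega^c}(\mathscr Sf)^2d\mu\le C\int\Phi(|f|)\,d\mu.$$

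For $f\in L^1+L^2$, apply this to $f^{(i)}=f\I_{\{1/i<|f|\le i\}}$. We have $P_tf^{(i)}\to P_tf$ a.e.\ in space-time, so $\mathscr Sf\le\liminf_i\mathscr Sf^{(i)}$ a.e.\ by Fatou's lemma. The estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Example $\ref{ex:man}$]
Parts (a) and (b) of Proposition \ref{prop:dec} apply to $D(f)=\int|\nabla f|^2d\mu$. In the notation above, $u(t)-\tilde v(t)$ is a Sobolev function that vanishes a.e.\ off $\Omega$, so its gradient does too. Hence $\int_0^\infty\int_{\Omega^c}|\nabla u|^2d\mu\,dt\le\int_0^\infty D(\tilde v(t))\,dt$, and Chebyshev's inequality settles the case $f\in L^1\cap L^\infty$. For general $f$, local parabolic regularity gives $\nabla P_tf^{(i)}\to\nabla P_tf$ pointwise, and Fatou's lemma applies.
\end{proof}

\section{Sharpness of the estimates}\label{s4}

\begin{lemma}\label{lem:finite}
There is $s_0$ such that the following holds for every integer $s\ge s_0$. There are a finite probability space $Y_s$ of full support, a form \eqref{form} on it, and a set $S_s$ of measure at most $1/s$, such that $f_s=s\I_{S_s}$ satisfies
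$$\HH f_s\ge c\sqrt{\Lambda(s)}\qquad\text{and}\qquad f_s^*\ge c\Lambda(s)$$
on a set of measure at least $1/4$.
\end{lemma}

\begin{proof}
Let $n$ be the largest integer with $128^{n16^n}\le s$. Then $n\ge c\Lambda(s)$, and $n$ is large if $s_0$ is. Put $K=16^n$ and $\varepsilon=s^{-1/K}\le128^{-n}$.

(1) \emph{A hierarchical chain.} Let $X=\{0,\dots,2^n-1\}$. A block of order $j$ is a dyadic interval of $2^j$ points, and $E_j$ denotes averaging over such blocks. Consider the generator
$$L_0=\sum_{j=1}^n2^{-j}(I-E_j).$$
Its jump rate between two points of a block of order $j$ is at least $4^{-j}$. With $a_j=2^{-j}-2^{-n}$, we have $e^{-tL_0}=\sum_{j=0}^nq_j(t)E_j$, where $q_0(t)=e^{-a_0t}$ and $q_j(t)=e^{-a_jt}(1-e^{-2^{-j}t})$ for $j\ge1$. In particular,
\begin{equation}\label{q}
q_j(t)\ge c_0:=e^{-1}(1-e^{-1/4})\qquad\text{if }1\le j\le n\text{ and }2^{j-2}\le t\le2^j.
\end{equation}

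Given release times $\tau_z\in(z,z+1)$ for $z\in X$, put
$$u_\tau(t)=\sum_{z:\,\tau_z\le t}e^{-(t-\tau_z)L_0}\I_{\{z\}}.$$
Let $B$ be a block of order $j+1$, where $1\le j<n$. Let $B^-$ and $B^+$ be its left and right halves, $b$ the first point of $B^+$, and $Z$ the left half of $B^-$. Thus $b-2^j<\tau_z<b-2^{j-1}$ for $z\in Z$. We claim that
\begin{equation}\label{gap}
u_\tau(t,x)-u_\tau(t,y)\ge c_0/2\qquad\text{for }x\in B^-,\ y\in B^+,\ b-2^{j-2}\le t\le b.
\end{equation}
Indeed, sources outside $B$ contribute equally at $x$ and $y$, and sources in $B^+$ have not yet been released. Each source in $B^-$ contributes a non-negative difference. By \eqref{q}, this difference is at least $c_02^{-j}$ for each of the $2^{j-1}$ points of $Z$.

Next let $x\in B^+$ and $t=x$. By \eqref{q} with $j+1$ in place of $j$, the sources in $Z$ contribute at least $c_0/4$ to $u_\tau(t,x)$. Let $k(x)$ be the number of $j\in\{1,\dots,n-1\}$ for which $x$ lies in the right half of its block of order $j+1$. The corresponding sets $Z$ are disjoint, so
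\begin{equation}\label{peak}
u_\tau(x,x)\ge c_0k(x)/4.
\end{equation}

(2) \emph{Reversible delays.} Let $Y_s=X\times\{0,\dots,K\}$, and identify $X$ with $X\times\{0\}$. Give the point $(z,i)$ probability proportional to $\varepsilon^i$. Keep the jumps of $L_0$ on $X$. For $1\le i\le K$, add the jumps
$$(z,i)\to(z,i-1)\ \text{ at rate }r_z=\frac K{z+1/2},\qquad(z,i-1)\to(z,i)\ \text{ at rate }\varepsilon r_z.$$
The resulting chain $(\xi_t)$ is reversible. We have $\mu(X)\ge1/2$, and $S_s=X\times\{K\}$ has measure at most $\varepsilon^K=1/s$. By reversibility,
$$P_tf_s(x)=\sum_{z\in X}\mathds P^{(z,K)}(\xi_t=x),\qquad x\in X.$$

Couple each of these $2^n$ chains with the chain in which the jumps that increase $i$ are suppressed. The two differ before time $2^n$ with probability at most $2^n\cdot2K\varepsilon\le2\cdot4^{-n}$. The modified chain reaches $z\in X$ at a time with mean $z+\frac12$ and variance $(z+\frac12)^2/K\le4^{-n}$, and afterwards it follows $L_0$. Let $\tau_z$ be this arrival time if it lies in $(z,z+1)$, and let $\tau_z=z+\frac12$ otherwise. By Chebyshev's inequality, the second case has probability at most $4\cdot4^{-n}$. Summing over $z$ gives
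\begin{equation}\label{approx}
|P_tf_s(x)-\mathds E\,u_\tau(t,x)|\le6\cdot2^{-n},\qquad x\in X,\ t\le2^n.
\end{equation}

(3) \emph{Conclusion.} For large $n$, \eqref{peak} and \eqref{approx} give $f_s^*(x)\ge cn$ whenever $k(x)\ge n/4$. They also show, with \eqref{gap} in place of \eqref{peak}, that $P_tf_s(x)-P_tf_s(y)\ge c_0/4$ for $x,y,t$ as in \eqref{gap}. For fixed $x$, the sets $B^+$ with $x\in B^-$ are disjoint. Each of them contributes at least $2^{j-2}\cdot2^j\cdot4^{-j-1}(c_0/4)^2$ to $(\HH f_s)^2(x)$. Hence
$$(\HH f_s)^2(x)\ge c\,(n-1-k(x)).$$
For uniformly distributed $x\in X$, the variable $k(x)$ is binomial with parameters $n-1$ and $\frac12$. So both $k(x)$ and $n-1-k(x)$ are at least $n/4$ on at least half of $X$.
\end{proof}

\begin{proof}[Proof of Example $\ref{ex:sharp}$]
Multiplying a jumping kernel by a positive constant changes neither $\HH f$ nor $f^*$. We may therefore assume that the total jump rate on $Y_s$ is at most $2^{-s}$. Let $M=\prod_{s\ge s_0}Y_s$ with the product measure. Let $J$ be the sum of the kernels of the factors, each acting on its own coordinate. Then $J(x,M)\le1$, and \eqref{form} is a regular Dirichlet form with $\F=L^2$.

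Suppose that $f(x)=\sum_s\alpha_sf_s(x_s)$, with $\alpha_s\ge0$ and $\sum_s\alpha_s<\infty$. The semigroup acts on each summand separately, and each jump changes one coordinate. Thus, for every $s$,
\begin{equation}\label{prod}
\HH f(x)\ge\alpha_s\HH f_s(x_s),\qquad f^*(x)\ge\alpha_sf_s^*(x_s).
\end{equation}

Let $\gamma=\frac12$ in case (i) and $\gamma=1$ in case (ii). For $i\ge1$ choose $b_i\ge s_0$ such that
$$\Psi(b_i)\le4^{-i}b_i\Lambda(b_i)^\gamma,\qquad\Lambda(b_i)^\gamma\ge4^i,$$
and such that the integers $s_i=\lceil4^{-i}b_i\Lambda(b_i)^\gamma\rceil\ge b_i$ are strictly increasing. Put
$$f(x)=\sum_{i\ge1}2^{-i}b_i\I_{S_{s_i}}(x_{s_i}).$$
Then $\|f\|_1\le1$, and convexity gives $\int\Psi(f)\,d\mu\le\sum_i2^{-i}\Psi(b_i)/s_i\le1$. By \eqref{prod} and Lemma \ref{lem:finite}, the function $\HH f$ in case (i), or $f^*$ in case (ii), is at least
$$c\,2^{-i}\frac{b_i}{s_i}\Lambda(s_i)^\gamma\ge c\,2^{i-1}$$
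on an event of probability at least $1/4$ that depends only on $x_{s_i}$. These events are independent, so almost surely infinitely many of them occur.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:p}$]
For $s\ge1$ we have $\log s\le p's^{p-1}$, and therefore $\Lambda(s)\le C(\log p')s^{p-1}$. It follows that $\Phi(s)\le C\sqrt{\log p'}\,s^p$ for all $s\ge0$. Theorem \ref{main} now gives both upper bounds. For the lower bounds, apply Lemma \ref{lem:finite} with $s=\max\{s_0,\lceil e^{p'}\rceil\}$. Then $\|f_s\|_p\le s^{1/p'}\le C$ and $\Lambda(s)\ge\log p'$.
\end{proof}

\end{document}
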